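\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\bt}{b_1^{(2)}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Optimal period growth of groups with positive first $L^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"uck and Osin found finitely generated residually finite $p$-groups with positive first $L^2$-Betti number. We determine how small the orders of elements in such groups can be. The orders in the ball $B_R$ can be kept below a constant multiple of $\psi(R)|B_R|$ if and only if $\sum 1/(R\psi(R))$ converges. Convergence is necessary for every finitely generated group with positive first $L^2$-Betti number, residually finite or not.
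\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely generated group $G$ with a chain of normal subgroups of finite index
\begin{equation}\label{N}
N_1\ge N_2\ge\ldots,\qquad \bigcap_{i}N_i=\{1\}.
\end{equation}
When $G$ is finitely presented, the numbers $b_1(N_i)/[G:N_i]$ converge to the first $L^2$-Betti number $\bt(G)$, by a theorem of L\"uck \cite{Lu}. L\"uck and Osin \cite{LO} proved that in general their upper limit is at most $\bt(G)$, and that the gap can be almost as large as the number of generators allows. Namely, for every prime $p$, every $n\ge2$ and every $\e>0$ they constructed an $n$-generated residually finite $p$-group $Q$ with $\bt(Q)\ge n-1-\e$ \cite[Theorems 1.2 and 4.1]{LO}.

Their construction does not bound the orders of elements. In this paper we obtain the best possible bound. For a group with a fixed finite generating set, let $|g|$ be the word length, let $B_R$ and $S_R$ be the ball and the sphere of radius $R$ about $1$, and let
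$$
\pi(R)=\max\{\ord(g)\mid g\in B_R\}
$$
be the \emph{period growth}. We allow $\pi(R)=\infty$ and put $1/\infty=0$.

\begin{thm}\label{main1}
Let $\psi\colon\{1,2,\ldots\}\to(0,\infty)$ be any function such that
\begin{equation}\label{series}
\sum_{R=1}^\infty\frac1{R\,\psi(R)}<\infty .
\end{equation}
For every prime $p$, every integer $n\ge2$ and every $\e>0$, there is an infinite residually finite $p$-group $Q$ generated by $n$ elements such that
$$
\bt(Q)\ge n-1-\e\qquad\text{and}\qquad \pi(R)=O\bigl(\psi(R)|B_R|\bigr).
$$
Here $\pi(R)$ and $B_R$ are taken in $Q$, with respect to these generators.
\end{thm}

Our second result shows that (\ref{series}) cannot be weakened, even if we give up residual finiteness and ask only that $\bt$ be positive.

\begin{thm}\label{main2}
Let $G$ be a finitely generated group with $\bt(G)>0$. Then for every finite generating set of $G$ we have
$$
\sum_{R=1}^\infty\frac{|B_R|}{R\,\pi(R)}<\infty .
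$$
\end{thm}

\begin{cor}
For a positive function $\psi$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] The series $\sum 1/(R\psi(R))$ converges.
\item[(b)] Some finitely generated residually finite $p$-group with $\bt>0$ satisfies $\pi(R)=O(\psi(R)|B_R|)$.
\item[(c)] Some finitely generated group with $\bt>0$ satisfies $\pi(R)=O(\psi(R)|B_R|)$.
\end{enumerate}
\end{cor}

For instance, the bound $\pi(R)=O(|B_R|(\log R)^{\alpha})$ is compatible with $\bt>0$ exactly when $\alpha>1$. Groups with $\bt>0$ grow exponentially, so Theorem \ref{main2} also shows that subexponential period growth forces $\bt=0$. Non-amenability alone has no such consequence, as free Burnside groups show \cite{Ad}.

The first torsion groups with $\bt>0$ are due to Osin \cite{Os09}. Residually finite torsion groups of positive rank gradient were found by Osin \cite{Os11} and Schlage-Puchta \cite{SP}. The method of \cite{SP} allows exponential bounds on the orders, and it is the model for our Lemma \ref{power}. Kionke and Schesler \cite{KS} constructed hereditarily just-infinite torsion groups with $\bt>n-1-\e$. The closest results in the direction of Theorem \ref{main2} that we know of concern bounded exponent. Feldkamp and Kionke \cite{FK} bounded $\bt$ for groups of prime exponent and proved that it vanishes for free Burnside groups of large prime exponent. Donoso-Echenique and Silva \cite{DS} showed that free Burnside groups of large odd exponent have cost $1$, and hence $\bt=0$.

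To prove Theorem \ref{main1} we need a stronger form of the L\"uck--Osin inequality. For a finitely generated group $N$ and an integer $q\ge2$, put $b_1(N;q)=\log_q|H_1(N;\Z/q)|$. Note that $b_1(N;q)\ge b_1(N)$.

\begin{thm}\label{main3}
Let $G$ be a finitely generated group with a chain $(\ref{N})$, and let $q_i\ge2$ be integers tending to infinity. Then
$$
\bt(G)\ge\limsup_{i\to\infty}\frac{b_1(N_i;q_i)}{[G:N_i]}.
$$
\end{thm}

When the $q_i$ are primes this is \cite[Proposition 3.2]{KS}, and the proof is essentially the same. We apply it to powers of a single prime.

Most of the work goes into Theorem \ref{main2}. As in \cite{FK}, we use the cycles that torsion elements produce in the Cayley graph. We find a function of finite energy that must vary by a definite amount along the cycle of $g$, for a positive proportion of all $g$. We then show that the relevant arcs of these cycles overlap with bounded multiplicity, and conclude by an extremal length estimate in the spirit of \cite{Du}.

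\section{Lower bounds from homology with finite coefficients}

We use the following fact, which comes from the proof of \cite[Theorem 1.1]{LO} and is stated in \cite[Lemma 3.1]{KS}; see also \cite{EL}. Given $G$, a chain (\ref{N}) and $\e>0$, there is a finitely presented group $\Gamma$ mapping onto $G$ such that the preimages $M_i\le\Gamma$ of the $N_i$ satisfy
\begin{equation}\label{cover}
\lim_{i\to\infty}\frac{b_1(M_i)}{[G:N_i]}\le\bt(G)+\e .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\Gamma$ as in (\ref{cover}), presented with $n$ generators and relators of length at most $\ell$, where $\ell\ge1$. Put $k=[G:N_i]$. The cover of the presentation complex corresponding to $M_i$ has $nk$ edges, and the cellular boundary $\partial_2$ of each $2$-cell has norm at most $\ell$. The torsion subgroup of $H_1(M_i;\Z)$ embeds in that of the cokernel of $\partial_2$. Its order therefore divides any non-zero minor of $\partial_2$ of maximal size, and is at most $\ell^{nk}$ by Hadamard's inequality. Hence
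$$
\frac{b_1(N_i;q_i)}k\le\frac{b_1(M_i;q_i)}k\le\frac{b_1(M_i)}k+\frac{n\log\ell}{\log q_i}.
$$
It remains to let $i\to\infty$ and then $\e\to0$.
\end{proof}

Fix a prime $p$. Let $F$ be a free group with a fixed basis of $n\ge 2$ elements, and let $\mathbf F$ be its pro-$p$ completion.

\begin{lem}\label{power}
Let $(w_j)_{j\in J}$ be a countable family of elements of $F$ and let $m_j$ be powers of $p$. Let $\mathbf G$ be the quotient of $\mathbf F$ by the closed normal subgroup generated by all $w_j^{m_j}$. Suppose that each $w_j$ has order exactly $m_j$ in $\mathbf G$. Then the image $G$ of $F$ in $\mathbf G$ satisfies
$$
\bt(G)\ge n-1-\sum_{j\in J}\frac1{m_j}.
$$
\end{lem}

\begin{proof}
We may assume that $\sigma=\sum 1/m_j$ is finite. Choose a descending chain of open normal subgroups $\mathbf N_i$ of $\mathbf G$ with trivial intersection. Put $N_i=G\cap\mathbf N_i$ and $k_i=[\mathbf G:\mathbf N_i]=[G:N_i]$, and let $m_{ij}$ be the order of $w_j$ in $\mathbf G/\mathbf N_i$.

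Fix a power $q>1$ of $p$. The preimage of $\mathbf N_i$ in $\mathbf F$ is a free pro-$p$ group of rank $(n-1)k_i+1$. Its largest abelian quotient of exponent $q$ is $V_i=(\Z/q)^{(n-1)k_i+1}$, on which $\mathbf G/\mathbf N_i$ acts by conjugation. The image of $w_j^{m_j}$ in $V_i$ is fixed by $w_j$, so its orbit has at most $k_i/m_{ij}$ elements. This image is also $m_j/m_{ij}$ times the image of $w_j^{m_{ij}}$, so it vanishes unless $m_j<qm_{ij}$. The quotient of $V_i$ by the span of all these orbits is a continuous quotient of $\mathbf N_i$, and hence a quotient of its dense subgroup $N_i$. Therefore
$$
\frac{b_1(N_i;q)}{k_i}\ge n-1-\sum_{j\,:\;m_j<qm_{ij}}\frac1{m_{ij}}.
$$
The contribution of a given $j$ to the sum is at most $q/m_j$, and equals $1/m_j$ for all large $i$. By dominated convergence the sum tends to $\sigma$. We can thus choose $i_1<i_2<\ldots$ with $b_1(N_{i_t};p^t)/k_{i_t}\ge n-1-\sigma-1/t$. Now apply Theorem \ref{main3} to this subchain.
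\end{proof}

\section{Residually finite $p$-groups with small period growth}

A finitely generated group with $\bt>0$ is non-amenable \cite{CG}. In such a group there is therefore $\lambda>1$ such that
\begin{equation}\label{growth}
|B_{R+1}|\ge\lambda|B_R|,\qquad |S_R|\ge(1-\lambda^{-1})|B_R|\qquad\text{for all integers }R\ge0.
\end{equation}

\begin{defn}
An \emph{exponent function} is a non-decreasing function $m$ on $\{1,2,\ldots\}$ whose values are powers of $p$ not smaller than $4$. Let $\mathbf L_m$ be the closed normal subgroup of $\mathbf F$ generated by the elements $w^{m(|w|)}$, $1\ne w\in F$. We denote by $Q_m$ the image of $F$ in $\mathbf F/\mathbf L_m$.
\end{defn}

Thus $Q_m$ is a residually finite $p$-group, and the order of each element of its ball $B_R$ divides $m(R)$. The next lemma shows that only a small part of the relators has to be paid for. It is important that the spheres in it are those of $Q_m$, and not those of $F$.

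\begin{lem}\label{cost}
For every exponent function $m$ we have
$$
\bt(Q_m)\ge n-1-\sum_{R=1}^\infty\frac{|S_R|}{R\,m(R)},\qquad\text{where } S_R\subset Q_m .
$$
\end{lem}

\begin{proof}
Write $Q=Q_m$ and $\mathbf L=\mathbf L_m$. Let $\mathbf L^*$ be the closure of $\mathbf L^p[\mathbf L,\mathbf F]$. Then $V=\mathbf L/\mathbf L^*$ is central in $\mathbf F/\mathbf L^*$ and is annihilated by $p$. We write $V$ additively.

Suppose that $k\ge4$ is a power of $p$ and that $g\in Q$ satisfies $g^k=1$. Let $\xi(g,k)\in V$ be the image of $w^k$, where $w\in F$ is a preimage of $g$. This does not depend on $w$, and it has the following properties.
\begin{enumerate}
\item[(i)] $\xi(g,k)$ does not change when $g$ is conjugated.
\item[(ii)] If $\ord(g)<k$, then $\xi(g,k)=0$.
\item[(iii)] If $g,h$ commute and $g^k=h^k=1$, then $\xi(gh,k)=\xi(g,k)+\xi(h,k)$.
\end{enumerate}
Indeed, (i) holds because $V$ is central, and (ii) because $w^{k/p}\in\mathbf L$. In (iii) the commutator of the preimages defines an element of $V$, and $p$ divides $\binom k2$.

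The \emph{length} of a conjugacy class of $Q$ is the least length of its elements. Call a class of length $R\ge1$ \emph{essential} if its elements have order $m(R)$ and none of them is a product of two commuting elements of length less than $R$. Let $W\le V$ be the closed subgroup generated by the elements $\xi(g,\ord(g))$ with $g$ in an essential class.

We claim that $\xi(g,k)\in W$ whenever the class of $g$ has length $R\ge1$ and $k\ge m(R)$. By (ii) we may assume that $k=m(R)=\ord(g)$. If the class is essential, there is nothing to prove. Otherwise the claim follows from (i), (iii) and induction on $R$. Since also $\xi(1,k)=0$, the images of all defining relators lie in $W$. Thus $W=V$.

Pick one element $w_j\in F$ above each essential class, and let $m_j$ be its order in $Q$. Let $\mathbf L_0\le\mathbf L$ be the closed normal subgroup of $\mathbf F$ generated by the $w_j^{m_j}$. As $W=V$, the image $L$ of $\mathbf L$ in any finite continuous quotient $P$ of $\mathbf F/\mathbf L_0$ satisfies $L=L^p[L,P]$. In a finite $p$-group this forces $L=1$. Hence $\mathbf L_0=\mathbf L$, and Lemma \ref{power} gives $\bt(Q)\ge n-1-\sum1/m_j$.

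It remains to count the essential classes of length $R$. Represent such a class by a word of length $R$. Its $R$ cyclic shifts all represent elements of $S_R$. If two of them were equal in $Q$, we would get an element $xz=zx$ of the class with $|x|,|z|<R$, which is excluded. So there are at most $|S_R|/R$ such classes.
\end{proof}

We now want $m(R)$ to be about $\psi(R)|B_R|$, where the ball itself depends on $m$. We obtain such an $m$ as a fixed point.

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $\e\le1/4$. After multiplying $\psi$ by a constant, we may also assume that the sum in (\ref{series}) is at most $\e$. Then $R\psi(R)\ge4$ for all $R$, and $R\psi(R)\to\infty$. For a quotient $Q$ of $F$ put $A_Q(R)=\sum_{r=1}^R|B_r|/r$, with balls taken in $Q$. Let $m_Q(R)$ be the least power of $p$ such that
$$
m_Q(R)\ge\min_{r\ge R}\;r\,\psi(r)A_Q(r).
$$
Then $m_Q$ is an exponent function, and it can only decrease when $Q$ is replaced by a quotient.

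The exponent functions $m\le m_F$ form a complete lattice under the pointwise order. If $m\le m'$, then $Q_m$ is a quotient of $Q_{m'}$. So $m\mapsto m_{Q_m}$ is an order preserving self-map of this lattice, and it has a fixed point $m$ by the Knaster--Tarski theorem \cite{Ta}. Put $Q=Q_m$. Since $m=m_Q$, we have
$$
\sum_{R\ge1}\frac{|S_R|}{R\,m(R)}\le\sum_{R\ge1}\frac{|B_R|}{R}\sum_{r\ge R}\frac1{r\,\psi(r)A_Q(r)}=\sum_{r\ge1}\frac1{r\,\psi(r)}\le\e .
$$
Lemma \ref{cost} yields $\bt(Q)\ge n-1-\e>0$. In particular $Q$ is infinite and satisfies (\ref{growth}). Using $R/r\le R-r+1$ for $1\le r\le R$, we get
$$
R\,A_Q(R)\le|B_R|\sum_{r=1}^R(R-r+1)\lambda^{r-R}=O(|B_R|).
$$
Consequently $\pi(R)\le m(R)\le pR\,\psi(R)A_Q(R)=O(\psi(R)|B_R|)$.
\end{proof}

\section{Unit currents in Cayley graphs}

From now on $G$ is a group with a fixed finite generating set and $\bt(G)>0$. We write $d(x,y)=|x^{-1}y|$. An \emph{oriented edge} of the Cayley graph is a pair $e=(e^-,e^+)$ with $d(e^-,e^+)=1$. The left action of $G$ on oriented edges is free.

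For $v\colon G\to\mathbb R$ put $\nabla v(e)=v(e^+)-v(e^-)$. Let $\mathcal D$ be the Hilbert space of all square summable functions of the form $\nabla v$. In its inner product each unoriented edge is counted once. Since $G$ is non-amenable, the subspace $\nabla\ell^2(G)$ is closed, and the Markov operator of the simple random walk has norm $\rho<1$ on $\ell^2(G)$. The orthogonal complement of $\nabla\ell^2(G)$ in $\mathcal D$ consists of gradients of harmonic functions. It is non-zero because $\bt(G)>0$. For these standard facts see \cite{BV} and \cite[Chapters 6, 9, 10]{LP}.

\begin{defn}
The (free) \emph{unit current} from $x$ to $y$ is the element $\theta_{x,y}\in\mathcal D$ such that $\langle\theta_{x,y},\nabla v\rangle=v(y)-v(x)$ for all $\nabla v\in\mathcal D$.
\end{defn}

Directly from the definition we get
$$
\|\theta_{x,y}\|^2\le d(x,y),\qquad \theta_{x,y}+\theta_{y,z}=\theta_{x,z},\qquad \theta_{gx,gy}(ge)=\theta_{x,y}(e).
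$$

\begin{lem}\label{flux}
Let $\theta=\nabla v$ be a convex combination of unit currents.
\begin{enumerate}
\item[(a)] For each compact interval $I$, the sum of $\theta(e)^2$ over all oriented edges with $\theta(e)>0$ and $v(e^\pm)\in I$ is at most the length of $I$.
\item[(b)] $|\theta(e)|\le1$ for all $e$. Hence $|\langle\theta,\theta_{x,y}\rangle|=|v(y)-v(x)|\le d(x,y)$.
\item[(c)] Let $\kappa>0$, $r\ge1$ and $t\in\mathbb R$. At most $8r/\kappa^2$ oriented edges satisfy $|\theta(e)|\ge\kappa$ and $|v(e^-)-t|\le r$. In particular, at most $8r/\kappa^2$ oriented edges with $|\theta(e)|\ge\kappa$ start in $B_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\colon\mathbb R\to I$ be the nearest point projection. Then $\nabla(\chi\circ v)\in\mathcal D$, and by the definition of unit currents $\langle\theta,\nabla(\chi\circ v)\rangle$ is at most the length of $I$. Every edge contributes a non-negative amount to this inner product, and the edges in (a) contribute $\theta(e)^2$. This proves (a). If $\theta(e)>0$, then (a) for $I=[v(e^-),v(e^+)]$ gives $\theta(e)^2\le\theta(e)$, whence (b). For (c), apply (a) to $[t-r-1,t+r+1]$ and count both orientations.
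\end{proof}

The currents $\theta_{e^-,e^+}$ span a dense subspace of $\mathcal D$. So we can fix an oriented edge $e_0$ starting at $1$ such that $\theta_{1,e_0^+}\notin\nabla\ell^2(G)$. Write $\theta_{1,e_0^+}=\nabla f$. Then $\|\nabla f\|\le1$. Computing $\langle\theta_{x,y},\theta_{g,ge_0^+}\rangle$ in two ways, we obtain
\begin{equation}\label{rec}
\theta_{x,y}(ge_0)=f(g^{-1}y)-f(g^{-1}x)\qquad\text{for all }g,x,y\in G.
\end{equation}
In particular, $f$ is bounded.

The next lemma plays the role of the extension lemma for contracting elements in \cite{Ya}.

\begin{lem}\label{gates}
There are real numbers $a>b$ and non-empty finite sets $U_+,U_-\subset G$ with the following property. For every $t\in G$, at least $9/10$ of the elements $u\in U_+$ satisfy $f(ut)\ge a$, and at least $9/10$ of the elements $u\in U_-$ satisfy $f(ut)\le b$.
\end{lem}

\begin{proof}
Write $f=f_0+f_1$, where $f_0\in\ell^2(G)$ and $f_1$ is harmonic. By the choice of $e_0$, $f_1$ is not constant. Choose $x_\pm\in G$, $a>b$ and $\kappa>0$ with $f_1(x_+)>a+\kappa$ and $f_1(x_-)<b-\kappa$.

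Let $Z_k$ be the simple random walk started at $x_+$. Then $\mathbb Ef_1(Z_k)=f_1(x_+)$ and $|\mathbb Ef_0(Z_k)|\le\rho^k\|f_0\|$. As $f$ is bounded, there is $c>0$ such that $f(Z_k)\ge a+\kappa$ with probability at least $c$ for all large $k$. No value of $Z_k$ has probability greater than $\rho^k$. Hence the set
$$
U_+=\{u\in B_{k+|x_+|}\mid f(u)\ge a+\kappa\}
$$
has at least $c\rho^{-k}$ elements. On the other hand, $f(ut)-f(u)=\theta_{1,t}(u^{-1}e_0)$ by (\ref{rec}). By Lemma \ref{flux}(c), this exceeds $\kappa$ in absolute value for at most $8(k+|x_+|)/\kappa^2$ elements $u\in U_+$, whatever $t$ is. So a large $k$ does the job. The set $U_-$ is obtained from $x_-$ in the same way.
\end{proof}

For $y\in G$ let
$$
E_y(r)=\{h\in G\mid |h|\le r,\ |y^{-1}hy|\le r\}.
$$
These sets are symmetric, and $E_y(r)E_y(r')\subset E_y(r+r')$. We show that they are small when $\|\theta_{1,y}\|^2$ is comparable to $|y|$. This is an analogue of the WPD property of \cite{BF}.

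\begin{lem}\label{wpd}
Let $\kappa>0$ and $\theta=\theta_{1,y}=\nabla v$. Let $P$ be a simple path from $1$ to $y$ of length at most $D$. Suppose that $\|\theta\|^2\ge\kappa D$ and $1\le r\le\kappa^3D/256$.
\begin{enumerate}
\item[(a)] The set $\Sigma$ of oriented edges of $P$ with $\theta(e)\ge\kappa/2$ has at least $\kappa D/2$ elements. For each $h\in E_y(r)$, all but at most $64r/\kappa^2$ edges $e\in\Sigma$ satisfy $\theta(he)\ge\kappa/4$.
\item[(b)] $|v(hw)-v(w)|\le3r$ for all $h\in E_y(r)$ and $w\in G$.
\item[(c)] $|E_y(r)|\le768r/\kappa^2$.
\item[(d)] Every subgroup contained in $E_y(r)$ has order at most $4/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_{e\in P}\theta(e)=v(y)-v(1)=\|\theta\|^2\ge\kappa D$, and each term is at most $1$. Hence $|\Sigma|\ge\kappa D/2$. For $h\in E_y(r)$,
\begin{equation}\label{shift}
\nabla(v\circ h)-\theta=\theta_{h^{-1},h^{-1}y}-\theta_{1,y}=\theta_{h^{-1},1}+\theta_{y,h^{-1}y}.
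\end{equation}
So $\|\nabla(v\circ h)-\theta\|^2\le4r$, which completes the proof of (a).

Taking the inner product of (\ref{shift}) with $\theta_{1,w}$ and using Lemma \ref{flux}(b), we see that $v(hw)-v(w)$ differs from $v(h)-v(1)$ by at most $2r$. As $|v(h)-v(1)|\le r$, we get (b).

The assumption on $r$ gives $64r/\kappa^2\le|\Sigma|/2$. By (a) and double counting, some $e\in\Sigma$ satisfies $\theta(he)\ge\kappa/4$ for at least half of the elements $h\in E_y(r)$. These edges $he$ are distinct. By (b) and Lemma \ref{flux}(c) there are at most $384r/\kappa^2$ of them. This is (c).

Finally, let $H\subset E_y(r)$ be a subgroup, and let $\bar v$ be the average of $v\circ h$ over $h\in H$. Then $\nabla\bar v$ is a convex combination of unit currents, and $\|\nabla\bar v-\theta\|^2\le4r$. So $\nabla\bar v(e)\ge\kappa/4$ for some $e\in\Sigma$. Since $\bar v$ is $H$-invariant, Lemma \ref{flux}(a) for $I=[\bar v(e^-),\bar v(e^+)]$ yields $|H|(\nabla\bar v(e))^2\le\nabla\bar v(e)$. Thus $|H|\le4/\kappa$.
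\end{proof}

\section{Elements of large order}

We derive Theorem \ref{main2} from a more precise statement, which says that large orders occur for a positive proportion of all elements.

\begin{thm}\label{dense}
Let $G$ be a group with a fixed finite generating set and $\bt(G)>0$. Then there is a subset $T^*\subset G\setminus\{1\}$ such that
$$
\liminf_{R\to\infty}\frac{|T^*\cap B_R|}{|B_R|}>0\qquad\text{and}\qquad\sum_{g\in T^*}\frac1{|g|\ord(g)}<\infty .
$$
\end{thm}

We keep $f,e_0,a,b,U_\pm$ from the previous section and $\lambda$ from (\ref{growth}). Throughout, $R$ is a sufficiently large integer. All constants, including the implied ones, are independent of $R$ and of the group elements considered. Put $\delta=(a-b)/8$ and
$$
T=\{g\in G\mid f(g)\ge a,\ f(g^{-1})\le b\}.
$$
Note that $1\notin T$. For $g\in T$ let $\nu(g)$ be the least $k\ge1$ such that $f(g^k)<a-3\delta$ or $f(g^{-k})>b+3\delta$. If there is no such $k$, put $\nu(g)=\infty$. Since $a-3\delta>b+3\delta$, we have $\nu(g)\le\ord(g)$. By (\ref{rec}),
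\begin{equation}\label{axis}
\theta_{1,g^k}(g^je_0)=f(g^{k-j})-f(g^{-j})\ge2\delta\qquad\text{for integers }0<j<k\le\nu(g).
\end{equation}

Our first step is to show that almost all elements of $T$ have a kind of north--south dynamics. Let $Y_R$ be the set of endpoints of the edges with $|\nabla f(e)|>R^{-5}$. As $\|\nabla f\|\le1$, we have $|Y_R|\le2R^{10}$. Call $g\in T\cap B_R$ \emph{$R$-regular} if $|\theta_{1,y}(g^{\pm1}e_0)|<\delta$ for all $y\in Y_R$ and both signs. By Lemma \ref{flux}(c), only $O(R^{11})$ elements of $T\cap B_R$ are not $R$-regular.

\begin{lem}\label{ns}
Let $g$ be $R$-regular, $x\in B_R$ and $0\le k\le R^3$. If $f(x)\ge a$, then $f(g^kx)\ge a-2\delta$. If $f(x)\le b$, then $f(g^{-k}x)\le b+2\delta$. In particular, $\nu(g)>R^3$.
\end{lem}

\begin{proof}
By (\ref{rec}) and regularity, each $y\in Y_R$ satisfies $f(gy)>a-\delta$ and $f(g^{-1}y)<b+\delta$. Consider the function
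$$
\mu(y)=\min\{f(y)-b,\ a-f(gy)\}.
$$
If $y$ or $gy$ lies in $Y_R$, then $\mu(y)<\delta$. Otherwise $\mu(y)\le\mu(y')+R^{-5}$ for every neighbour $y'$ of $y$. Since $\mu(1)\le0$, induction on $|y|$ gives $\mu(y)\le\delta+|y|R^{-5}$. Thus for every $y\in B_{2R^4}$,
$$
f(y)\le b+2\delta\qquad\text{or}\qquad f(gy)\ge a-2\delta .
$$
As $b+2\delta<a-2\delta$, the first two assertions follow by induction on $k$. For the last one, take $x=g$ and $x=g^{-1}$.
\end{proof}

Next we find many elements whose powers satisfy the hypothesis of Lemma \ref{wpd}.

\begin{lem}\label{taut}
There are $c,\kappa>0$ such that at least $c|B_R|$ of the $R$-regular elements $g$ satisfy
\begin{equation}\label{lin}
\|\theta_{1,g^k}\|^2\ge8\kappa kR\qquad\text{for all integers $k$ with }R^3\le k\le\nu(g).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of pairs $(x,z)\in T\times T$ such that $|x|+|z|\le R$ and both $xz$ and $zx$ are $R$-regular. We first show that
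\begin{equation}\label{pairs}
|\mathcal P|\ge c_1R|B_R|\qquad\text{for some }c_1>0 .
\end{equation}
Choose $\ell$ with $U_\pm\subset B_\ell$ and put $R'=R-4\ell$. Cutting geodesics, we see that there are at least $(R'+1)|S_{R'}|$ pairs $(t_1,t_2)$ with $|t_1|+|t_2|=R'$. By (\ref{growth}), this is at least a positive constant times $R|B_R|$. Given such a pair, choose $u_1,u_2\in U_+$ and $u_3,u_4\in U_-$ independently and uniformly, and put
$$
x=u_1t_1u_3^{-1},\qquad z=u_2t_2u_4^{-1}.
$$
The requirement $x,z,xz,zx\in T$ consists of eight inequalities. Each of them concerns the value of $f$ at a product whose first factor is some $u_i$, and this $u_i$ does not occur again in the product. By Lemma \ref{gates}, each fails with probability at most $1/10$. So all eight hold for some choice of the $u_i$.

A pair $(x,z)$ arises in this way from at most $|U_+|^2|U_-|^2$ pairs $(t_1,t_2)$. Further, one of $x,z$ lies in $B_{R/2}$. So $xz$ or $zx$ fails to be $R$-regular for only $O(R^{11}|B_{R/2}|)$ of these pairs. Since $|B_{R/2}|\le\lambda^{-R/2}|B_R|$, we obtain (\ref{pairs}).

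For an $R$-regular element $g$, write $g_x=x^{-1}gx$ and let
$$
M(g)=\{x\mid (x,x^{-1}g)\in\mathcal P,\ \nu(g_x)\ge\nu(g)\}.
$$
The set $\mathcal P$ is invariant under $(x,z)\mapsto(z,x)$, so at least half of its elements satisfy $\nu(zx)\ge\nu(xz)$. That is, $\sum_g|M(g)|\ge|\mathcal P|/2$. For $x\in M(g)$ we have $\theta_{1,g}(xe_0)=f(x^{-1}g)-f(x^{-1})\ge8\delta$. Hence $|M(g)|=O(R)$ by Lemma \ref{flux}(c). Together with (\ref{pairs}), this gives $c,c_2>0$ such that $|M(g)|\ge c_2R$ for at least $c|B_R|$ elements $g$. Fix such a $g$ and an integer $k$ with $R^3\le k\le\nu(g)$.

We claim that the elements $g^jx$, where $x\in M(g)$ and $0<j<k$, are pairwise distinct. If not, then $x'=g^jx$ for some $x,x'\in M(g)$ and $0<j<k$. So $g_x^j=x^{-1}x'\in B_{2R}$. As $j<\nu(g_x)\le\ord(g_x)$, inequality (\ref{axis}) for $g_x$ gives
$$
4\delta^2(j-1)\le\|\theta_{1,g_x^j}\|^2\le2R .
$$
Thus $j\le R^3$. Lemma \ref{ns}, applied to $g_x$ and $x^{-1}$, now yields
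$$
f(x'^{-1}g)=f\bigl(g_x^{-(j-1)}x^{-1}\bigr)\le b+2\delta .
$$
This contradicts $x'^{-1}g\in T$ and proves the claim.

Let $x\in M(g)$. Translating (\ref{axis}) for $g_x$ by $x$, we get $\theta_{x,g^kx}(g^jxe_0)\ge2\delta$ for $0<j<k$. Also,
$$
\|\theta_{x,g^kx}-\theta_{1,g^k}\|^2=\|\theta_{x,1}+\theta_{g^k,g^kx}\|^2\le4R .
$$
So $\theta_{1,g^k}(g^jxe_0)\ge\delta$ for all but $O(R)$ of these $j$, and hence for at least $k/2$ of them. Summing over $x\in M(g)$ and using the claim, we obtain $\|\theta_{1,g^k}\|^2\ge\delta^2c_2kR/2$. We can take $\kappa=\delta^2c_2/16$.
\end{proof}

We still have to discard the elements that behave like high powers. With $\kappa$ from Lemma \ref{taut}, fix an integer $s>4/\kappa$ and then $\eta>0$ such that $|B_1|^{s\eta}<\lambda^{1/2}$. For $A\subset G$ let $A^{(r)}$ be the set of products of at most $r$ elements of $A\cup A^{-1}$, including the empty product.

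\begin{defn}
An $R$-regular element $g$ is \emph{$R$-exceptional} if there are an $s$-element set $A\subset B_{\eta R}$, an element $x\in B_{R/2}$ and an integer $1\le j\le R^2$ such that
$$
|A^{(2R^2)}|\le R^4\qquad\text{and}\qquad x^{-1}g^jx\in A^{(2R^2)}.
$$
\end{defn}

In this definition there are at most $|B_1|^{s\eta R}R^4|B_{R/2}|$ possibilities for the element $w=g^j$. Since $2j\le\nu(g)$, we have $\theta_{1,w^2}(ge_0)\ge2\delta$ by (\ref{axis}). So by Lemma \ref{flux}(c), each $w$ comes from $O(R)$ elements $g$. By the choice of $\eta$, the number of $R$-exceptional elements is $o(|B_R|)$.

Let $T_R$ be the set of $R$-regular elements that satisfy (\ref{lin}) and are not $R$-exceptional. We have shown that
\begin{equation}\label{TR}
|T_R|\ge c|B_R|/2 .
\end{equation}

\begin{lem}\label{mult}
There is a constant $K$ with the following property. Let $g\in T_R$, let $g_*\in\{g,g^{-1}\}$, and let $\gamma$ be a geodesic from $1$ to $g_*$. Let $y$ be a vertex of $g_*^k\gamma$, where $R^3\le k<\nu(g)$. Then $g\in E_y(R)$ and $|E_y(R)|<K$.
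\end{lem}

\begin{proof}
The element $y^{-1}g_*y$ is represented by a cyclic shift of the label of $\gamma$. Hence $g\in E_y(R)$.

Put $\theta=\theta_{1,y}=\nabla v$ and $D=(k+1)R\ge R^4$. The union of the segments $g_*^i\gamma$, $0\le i\le k$, contains a simple path $P$ from $1$ to $y$, whose length is at most $D$. Since $\|\theta_{1,g^{-k}}\|=\|\theta_{1,g^k}\|$, inequality (\ref{lin}) gives
$$
\|\theta\|\ge\sqrt{8\kappa kR}-\sqrt R\ge\sqrt{\kappa D}.
$$
So Lemma \ref{wpd} applies to $P$ for all $1\le r\le4R^3$. Fix an integer $K\ge2048\,s\lceil1/\eta\rceil/\kappa^3$, and suppose that $E_y(R)$ contains distinct elements $h_1,\ldots,h_K$. We will show that $g$ is $R$-exceptional.

By Lemma \ref{wpd}(a), at least $\kappa D/4$ edges $e$ of $P$ satisfy $\theta(h_je)\ge\kappa/4$ for all $j$. One of the $k+1$ segments $g_*^i\gamma$ contains a set $\Sigma_0$ of at least $\kappa R/4$ such edges. For $e\in\Sigma_0$ we have $|v(h_je^-)-v(g_*^i)|\le4R$, by Lemmas \ref{wpd}(b) and \ref{flux}(b). So by Lemma \ref{flux}(c), the map $(j,e)\mapsto h_je$ takes at most $512R/\kappa^2$ values on $\{1,\ldots,K\}\times\Sigma_0$. Some value $e^*$ is therefore taken at least
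$$
\kappa^3K/2048\ge s\lceil1/\eta\rceil
$$
times, necessarily for distinct $j$. Let $w^*$ be the initial vertex of $e^*$. The corresponding vertices $h_j^{-1}w^*$ are distinct and lie on $g_*^i\gamma$, a segment of length at most $R$. Hence we can find $s$ of them, say $w_1,\ldots,w_s$, within distance $\eta R$ of each other. Put
$$
A=\{w_1^{-1}w_1,\ldots,w_1^{-1}w_s\}\subset B_{\eta R},\qquad W_r=w_1A^{(r)}w_1^{-1}.
$$
Each $w_lw_1^{-1}$ has the form $h_j^{-1}h_{j'}$, and so lies in $E_y(2R)$. Thus $W_r\subset E_y(2rR)$. By Lemma \ref{wpd}(c), $|A^{(2R^2)}|=|W_{2R^2}|=O(R^3)$, which is at most $R^4$.

If $|W_{R^2}|\le R^2$, then two consecutive sets in the chain $W_0\subset W_1\subset\ldots\subset W_{R^2}$ coincide. In that case $W_{R^2}$ is a subgroup of order at least $s>4/\kappa$, contrary to Lemma \ref{wpd}(d). So $|W_{R^2}|>R^2$, and there are more than $R^4$ pairs $(j,h)$ with $0\le j\le R^2$ and $h\in W_{R^2}$. The products $g^jh$ lie in $E_y(3R^3)$, which has only $O(R^3)$ elements. Two of these products must coincide, and we obtain $g^j\in W_{2R^2}$ for some $1\le j\le R^2$.

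Finally, $w_1$ is within distance $R/2$ of an endpoint of $g_*^i\gamma$. So $w_1\in\langle g\rangle x$ for some $x\in B_{R/2}$. Then $x^{-1}g^jx=w_1^{-1}g^jw_1\in A^{(2R^2)}$. Thus $g$ is $R$-exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $R_0$ be so large that all of the above holds for $R\ge R_0$, and put $T^*=\bigcup_{R\ge R_0}T_R$. The first assertion follows from (\ref{TR}).

Let $g\in T^*$ have finite order, and choose $R=R(g)\ge R_0$ with $g\in T_R$. Then $R^3<\nu(g)\le\ord(g)$. By Lemma \ref{ns} and the definition of $\nu(g)$, there is $g_*\in\{g,g^{-1}\}$ such that
$$
\bigl|f(g_*^{R^3})-f(g_*^{\nu(g)})\bigr|\ge\delta .
$$
Let $\gamma$ be a geodesic from $1$ to $g_*$. The union of the segments $g_*^k\gamma$, $R^3\le k<\nu(g)$, contains a simple path $\Lambda_g$ from $g_*^{R^3}$ to $g_*^{\nu(g)}$. Its length is at most $|g|\ord(g)$. By the Cauchy--Schwarz inequality,
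\begin{equation}\label{energy}
\sum_{e\in\Lambda_g}(\nabla f(e))^2\ge\frac{\delta^2}{|g|\ord(g)}.
\end{equation}

Suppose that a vertex $y$ lies on the paths of distinct elements $g_1,\ldots,g_K$, numbered so that $R(g_1)$ is the largest of the $R(g_j)$. By the first assertion of Lemma \ref{mult}, all $g_j$ belong to $E_y(R(g_1))$. This contradicts its second assertion for $g_1$. So every edge lies on fewer than $K$ of the paths $\Lambda_g$. Summing (\ref{energy}) over $g$, and recalling that elements of infinite order contribute $0$, we get
$$
\sum_{g\in T^*}\frac1{|g|\ord(g)}\le\frac K{\delta^2}\|\nabla f\|^2<\infty .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The sequence $\omega_R=1/(R\pi(R))$ is non-increasing and tends to $0$. Hence for every subset $Z\subset G\setminus\{1\}$ we have
$$
\sum_{g\in Z}\omega_{|g|}=\sum_{R\ge1}|Z\cap B_R|\,(\omega_R-\omega_{R+1}).
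$$
By Theorem \ref{dense} the left side is finite for $Z=T^*$. Since $|B_R|=O(|T^*\cap B_R|)$ for large $R$, it is also finite for $Z=G\setminus\{1\}$. In other words, $\sum_R|S_R|\omega_R<\infty$. By (\ref{growth}), this implies $\sum_R|B_R|\omega_R<\infty$.
\end{proof}

\end{document}
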